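\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Strong Haagerup inequalities by normal ordering]{Strong Haagerup inequalities on free orthogonal quantum groups by normal ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Youn's strong Haagerup inequalities on non-Kac free orthogonal quantum groups $O_F^+$, with a smaller constant. Each generator is the sum of a creation and an annihilation operator, and inside a homogeneous polynomial these can be exchanged at the cost of a small scalar. Summing geometric series then replaces the evaluation of Clebsch--Gordan intertwiners on which the earlier proof depends. Optimality and the ultracontractivity time of the heat semigroup are also recovered.
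\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a linear combination of reduced words of length $k$ in a free group $\mathbb{F}_n$. Haagerup's inequality \cite{Ha79} states that
\begin{equation}
\norm{f}_{C_r^*(\mathbb{F}_n)}\leq (k+1)\norm{f}_{\ell^2(\mathbb{F}_n)}.
\end{equation}
Kemp and Speicher \cite{KS07} found that a multiple of $\sqrt{k+1}$ suffices when no inverses of generators occur. Improvements obtained by restricting the letters in this way are called {\it strong Haagerup inequalities}. For free quantum groups of Kac type, the analogue of Haagerup's result is due to Vergnioux \cite{Ve07}, and a strong version on $U_N^+$ is due to Brannan \cite{Br12}.

\vspace{4pt}

On a non-Kac free orthogonal quantum group $O_F^+$, Brannan, Vergnioux and Youn \cite{BVY21} obtained the factor $(k+1)\norm{F}^{2k}$. Youn \cite{Yo22} then attached weights $M_f(l,n)\leq \norm{F}^{k+n-l}$ to each homogeneous polynomial $f$ of degree $k$. The main theorem of that paper \cite[Theorem 3.1]{Yo22} says that if $M_f(l,n)\leq R^{k+n-l}$ for all admissible $l,n$, where $0<R\neq 1$, then
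\begin{equation}\label{eq-Youn}
\norm{f}_{C_r(O_F^+)}\leq C_q\,\frac{1-R^{2k+2}}{1-R^2}\norm{f}_{L^2(O_F^+)}.
\end{equation}
Here $q\in(0,1)$ is defined by $q+q^{-1}=\Tr(F^*F)$, and
\[
C_q=\frac{1}{1-q^2}\prod_{m=1}^{\infty}\frac{1}{(1-q^{2m})^3}.
\]
The choice $R=\norm{F}$ gives the optimal growth $\norm{F}^{2k}$. For polynomials in suitable generators one may take $R<1$, and the bound is then uniform in the degree.

\vspace{4pt}

The proof of \eqref{eq-Youn} has four stages. Multiplication is first expressed through the Clebsch--Gordan isometries $H_l\to H_k\otimes H_n$ \cite[Lemma 2.2]{BVY21}. To normalize these isometries one needs the norms of a three-parameter family of intertwiners; the norms are computed in \cite[Lemma 4.8]{Ve07}, or from the theta-net formula as in \cite{BC18}, and the resulting products are estimated. Next comes an inequality for twisted Hilbert--Schmidt norms \cite[Proposition 3.4]{BVY21}. Finally, the blocks of $f$ are summed by a weighted Cauchy--Schwarz argument \cite{Yo22}. Freslon's operator-valued Haagerup inequality \cite[Section 4]{Fr13} factors the blocks through creation operators, and it relies on the same intertwiner norms.

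\vspace{4pt}

In Section \ref{sec:rd} we prove \eqref{eq-Youn} without these stages, and with $C_q$ replaced by
\begin{equation}\label{eq-K}
K_q=\frac{1}{\sqrt{1-q^2}}\prod_{m=1}^{\infty}\frac{1}{1-q^{2m}}<\sqrt{C_q}<C_q .
\end{equation}
We split each generator as $c+a$, where $c$ raises the degree by one and $a$ lowers it by one. A homogeneous polynomial of degree $k$ becomes a sum over the $2^k$ words in $c$ and $a$. The key observation is that {\it a term containing $ac$ equals the term with $ca$ in its place, times a scalar at most $q^2$}. Hence only the words $c^{k-r}a^r$ have to be estimated, and each of them is a product of a row, a scalar matrix and a column. No tensor product $H_k\otimes H_n$ with $k\geq 2$ is decomposed into irreducibles. The only results quoted are the standard ones in Section \ref{sec:pre}: the normal form of $F$, Banica's description of the irreducible representations, and Schur orthogonality.

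\vspace{4pt}

The plan of using a normal ordering (Wick) formula is borrowed from Bo\.{z}ejko's inequality for $q$-Gaussian variables \cite{Bo99}; see also \cite{BKS97}. The commutation relation in Lemma \ref{lem-comm} is Wenzl's recursion \cite{We87} in the form given by Habbestad and Neshveyev \cite[Proposition 1.7]{HN21}, and a variant with constant coefficients appears in \cite{JSW95}. We include its short proof. What is new, to our knowledge, is the exchange argument of Lemma \ref{lem-Wick} in the regular representation of $O_F^+$ and the resulting proof of \eqref{eq-Youn}.

\vspace{4pt}

The end of Section \ref{sec:rd} treats analytic polynomials and optimality, and Section \ref{sec:app} treats central multipliers and the heat semigroup. These consequences, and the test polynomials used for the lower bounds, are from \cite{Yo22}.

\section{Preliminaries}\label{sec:pre}

\subsection{Free orthogonal quantum group}

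Let $F\in GL_N(\Comp)$ satisfy $\overline{F}F=\epsilon\,\mathrm{Id}_N$ with $\epsilon=\pm1$. The $*$-algebra $\Pol(O_F^+)$ is universally generated by the entries of a unitary matrix $u=(u_{ij})$ subject to $uF=Fu^c$, where $u^c=(u_{ij}^*)$ \cite{VW96,Ba96}. We write $h$ for the Haar state and $L^2(O_F^+)$ for its GNS space. Polynomials act on this space by left multiplication and generate $C_r(O_F^+)$. We abbreviate the two norms of a polynomial $f$ to $\norm{f}$ and $\norm{f}_2$.

Replacing $F$ by $UFU^t$ with $U$ unitary does not change $O_F^+$ or $\norm{F}$. By the normal form in \cite{BDV06}, we may therefore assume that
\begin{equation}\label{eq-F}
Fe_i=\mu_ie_{i'},\qquad \mu_i\in\mathbb{R},\qquad \mu_i\mu_{i'}=\epsilon,
\end{equation}
where $i\mapsto i'$ is an involution of $\{1,\dots,N\}$. The canonical matrices used throughout \cite{Yo22} are of this form, with $i'=N+1-i$. We assume that $N_q=\Tr(F^*F)=\sum_i\mu_i^2$ exceeds $2$, and write $N_q=q+q^{-1}$ with $0<q<1$. This covers every non-Kac case, that is, every case with $\norm{F}=\max_i|\mu_i|>1$.

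For a pair of indices $\alpha=(i,j)$ put
\[
\alpha'=(i',j'),\qquad v_\alpha=\mu_iu_{ij},\qquad w_\alpha=\epsilon\mu_i\mu_j .
\]
The relation $uF=Fu^c$ reads $\mu_iu_{ij}^*=\mu_ju_{i'j'}$, or equivalently
\begin{equation}\label{eq-adjoint}
v_\alpha=w_\alpha v_{\alpha'}^* .
\end{equation}

\subsection{Fourier series and Schur orthogonality}

Let $T=\sum_ie_i\otimes Fe_i$, whose coordinates are $T_{ij}=\mu_i\delta_{i'j}$. Let $H_n\subseteq(\Comp^N)^{\otimes n}$ consist of the tensors that vanish when any two adjacent legs are contracted with $T$. Thus $H_0=\Comp$, $H_1=\Comp^N$ and $H_{m+n}\subseteq H_m\otimes H_n$. For $\xi,\eta\in(\Comp^N)^{\otimes n}$ write $u_{\xi,\eta}=(\xi^*\otimes1)u^{\otimes n}(\eta\otimes 1)$. We use two standard facts \cite{Ba96,Wo87}; see also \cite{NT13}.

\begin{enumerate}
\item[(A)] The restrictions $u^{(n)}$ of $u^{\otimes n}$ to $H_n$ form a complete list of inequivalent irreducible representations. For $n\geq1$, the restriction of $u\otimes u^{(n)}$ to $(H_1\otimes H_n)\ominus H_{n+1}$ is equivalent to $u^{(n-1)}$.
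\item[(B)] $L^2(O_F^+)$ is the orthogonal sum of the spaces $\Pol_n=\operatorname{span}\{u_{\xi,\eta}:\xi,\eta\in H_n\}$ of {\it homogeneous polynomials}. For vectors in $H_n$,
\[
h(u_{\xi,\eta}^*u_{\xi_1,\eta_1})=d_n^{-1}\,(\xi_1^*Q(n)^{-1}\xi)\,(\eta^*\eta_1),
\]
where $Q(n)=(F^*F)^{\otimes n}|_{H_n}$ and $d_n=q^{-n}(1+q^2+\cdots+q^{2n})$.
\end{enumerate}
Let $p_n$ be the projection onto $\Pol_n$. Put $\rho_0=0$ and $\rho_n=d_{n-1}/d_n$ for $n\geq 1$. The formula for $d_n$ gives $\rho_n\to q$ and
\begin{equation}\label{eq-rho}
0\leq\rho_n\leq q,\qquad N_q-\rho_n=\frac{1}{\rho_{n+1}},\qquad 1\leq q^nd_n\leq\frac{1}{1-q^2}.
\end{equation}

For $x\in(\Comp^N)^{\otimes k}\otimes(\Comp^N)^{\otimes k}$ and $\alpha_s=(i_s,j_s)$, let $x_{\alpha_1\cdots\alpha_k}$ be the coordinate of $x$ along $(e_{i_1}\otimes\cdots\otimes e_{i_k})\otimes(e_{j_1}\otimes\cdots\otimes e_{j_k})$, and set
\[
W(x)=\sum x_{\alpha_1\cdots\alpha_k}v_{\alpha_1}\cdots v_{\alpha_k}.
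\]
Then $W(\xi\otimes\eta)=u_{J\xi,\eta}$, where $J\xi=\operatorname{diag}(\mu_1,\dots,\mu_N)^{\otimes k}\,\overline{\xi}$. Since $JT=\epsilon T$, the bijection $J$ preserves both $H_k$ and $H_k^\perp$. Hence (B) says that
\begin{equation}\label{eq-unitary}
\sqrt{d_k}\,W:H_k\otimes H_k\longrightarrow\Pol_k\quad\text{is unitary.}
\end{equation}
By the definition of $H_k$, every $x\in H_k\otimes H_k$ satisfies
\begin{equation}\label{eq-traceless}
\sum_{i_s,i_{s+1}}T_{i_si_{s+1}}x_{\alpha_1\cdots\alpha_k}=0=\sum_{j_s,j_{s+1}}T_{j_sj_{s+1}}x_{\alpha_1\cdots\alpha_k},\qquad 1\leq s<k.
\end{equation}

For $f=W(x)$ with $x\in H_k\otimes H_k$, and $0\leq r\leq k$, we record the largest weight carried by the last $r$ letters:
\begin{equation}\label{eq-M}
M_r(f)=\max\left\{|w_{\alpha_{k-r+1}}\cdots w_{\alpha_k}|:x_{\alpha_1\cdots\alpha_k}\neq0\right\}\leq\norm{F}^{2r},
\end{equation}
with $M_r(0)=0$.

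Let us check that these are the weights in \eqref{eq-Youn}. The Fourier coefficient $\widehat f(k)\in B(H_k)$ is defined by $f=d_k\sum_{i,j}(\widehat f(k)Q(k))_{ji}u^{(k)}_{ij}$; extend it by zero to $(\Comp^N)^{\otimes k}$. The admissible pairs $(l,n)$ are those with $l=k+n-2r$ and $0\leq r\leq\min(k,n)$. For such a pair, $M_f(l,n)$ is the largest $\sqrt{\sigma\tau}$ such that $(1\otimes\Pi_\sigma)\widehat f(k)(1\otimes\Pi_\tau)\neq0$, where $\Pi_\sigma$ is the spectral projection of $(F^*F)^{\otimes r}$ for the eigenvalue $\sigma$. (In \cite{Yo22} this is written out in an eigenbasis of $Q(r)$.) Now $F^*F=\operatorname{diag}(\mu_i^2)$ and
\[
x_{\alpha_1\cdots\alpha_k}=d_k\,\widehat f(k)_{j_1\cdots j_k,\,i_1\cdots i_k}\prod_{s=1}^k\mu_{i_s}^{-1}\mu_{j_s}^2 ,
\]
so the nonzero entries of $x$ and of $\widehat f(k)$ correspond. Therefore
\begin{equation}\label{eq-dictionary}
M_f(k+n-2r,n)=M_r(f).
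\end{equation}

\section{Strong Haagerup inequalities}\label{sec:rd}

For $\xi\in H_n$, let $S_i\xi$ be the orthogonal projection of $e_i\otimes\xi$ onto $H_{n+1}$. Since $H_{n+1}\subseteq H_1\otimes H_n$, every $\zeta\in H_{n+1}$ equals $\sum_ie_i\otimes S_i^*\zeta$. In particular $\sum_iS_iS_i^*=1$ on $H_n$ for $n\geq1$, while $S_i^*=0$ on $H_0$. Put $A_i=\mu_iS_{i'}^*$.

\begin{lemma}[\cite{We87,HN21}]\label{lem-comm}
On $H_n$ we have $A_iS_j=T_{ij}-\epsilon\rho_nS_iA_j$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Assume it for $n$, and let $D:H_1\otimes H_{n+1}\to H_n$ contract the first two legs with $T$. Then $D(e_j\otimes\xi)=A_j\xi$ and $\ker D=H_{n+2}$. By the induction hypothesis and \eqref{eq-rho},
\[
DD^*=\sum_j\mu_jA_jS_{j'}=N_q-\rho_n\sum_jS_jS_j^*=\frac1{\rho_{n+1}}.
\]
So $1-\rho_{n+1}D^*D$ is the projection onto $H_{n+2}$, and for $\xi\in H_{n+1}$,
\[
S_j\xi=e_j\otimes\xi-\rho_{n+1}\sum_me_m\otimes A_m^*A_j\xi .
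\]
Take the component along $e_{i'}$, multiply by $\mu_i$, and use $\mu_iA_{i'}^*=\epsilon S_i$.
\end{proof}

By (A), multiplication by $v_\alpha$ maps $\Pol_n$ into $\Pol_{n+1}\oplus\Pol_{n-1}$, where $\Pol_m=0$ for $m<0$. Write
\[
v_\alpha=c_\alpha+a_\alpha,
\]
where $c_\alpha$ raises the degree and $a_\alpha$ lowers it. By \eqref{eq-adjoint}, $a_\alpha=w_\alpha c_{\alpha'}^*$. For $\alpha=(i,j)$ and $\xi,\eta\in H_n$ we have $v_\alpha W(\xi\otimes\eta)=W((e_i\otimes\xi)\otimes(e_j\otimes\eta))$. By (A), and because $J$ preserves $H_{n+1}$ and $H_{n+1}^\perp$, the component of this polynomial in $\Pol_{n+1}$ is $W(S_i\xi\otimes S_j\eta)$. Identifying $\Pol_n$ with $H_n\otimes H_n$ through \eqref{eq-unitary}, we obtain
\begin{equation}\label{eq-ca}
c_\alpha=\sqrt{\rho_{n+1}}\,S_i\otimes S_j,\qquad a_\alpha=\epsilon\sqrt{\rho_n}\,A_i\otimes A_j\qquad\text{on }\Pol_n .
\end{equation}

\begin{lemma}\label{lem-Wick}
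Let $f=W(x)$ with $x\in H_k\otimes H_k$, and for $0\leq r\leq k$ put
\[
f_r=\sum x_{\alpha_1\cdots\alpha_k}\,c_{\alpha_1}\cdots c_{\alpha_{k-r}}\,a_{\alpha_{k-r+1}}\cdots a_{\alpha_k}.
\]
Then for every $n$ there are scalars $\gamma_{r,n}$ such that
\begin{equation}
fp_n=\sum_{r=0}^k\gamma_{r,n}f_rp_n,\qquad 0\leq\gamma_{r,n}\leq\prod_{m=1}^r\frac1{1-q^{2m}}.
\end{equation}
\end{lemma}

\begin{proof}
Substituting $v_\alpha=c_\alpha+a_\alpha$ gives $f=\sum_zf_z$, where the word $z\in\{c,a\}^k$ records the summand chosen in each place. Suppose that $z$ has $ac$ in places $s,s+1$, and let $\tilde z$ have $ca$ there instead. The last $k-s-1$ factors map $\Pol_n$ into some $\Pol_m$, where $m$ does not depend on their indices. If $m<0$, then $f_zp_n=f_{\tilde z}p_n=0$. Otherwise, by \eqref{eq-ca} and Lemma \ref{lem-comm}, the operator $a_{\alpha_s}c_{\alpha_{s+1}}$ acts on $\Pol_m$ as
\[
\epsilon\rho_{m+1}\left(T_{i_si_{s+1}}-\epsilon\rho_mS_{i_s}A_{i_{s+1}}\right)\otimes\left(T_{j_sj_{s+1}}-\epsilon\rho_mS_{j_s}A_{j_{s+1}}\right).
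\]
The three terms containing $T$ vanish when summed against $x$, by \eqref{eq-traceless}. The fourth term is $\rho_m\rho_{m+1}c_{\alpha_s}a_{\alpha_{s+1}}$, with the indices in their original order. Hence
\[
f_zp_n=\rho_m\rho_{m+1}f_{\tilde z}p_n,\qquad 0\leq\rho_m\rho_{m+1}\leq q^2 .
\]

A word with $r$ letters $a$ has the form $c^{b_0}ac^{b_1}\cdots ac^{b_r}$ and is determined by $b_1,\dots,b_r$. It becomes $c^{k-r}a^r$ after $b_1+2b_2+\cdots+rb_r$ exchanges. Together, these words therefore contribute $\gamma_{r,n}f_rp_n$ with
\[
0\leq\gamma_{r,n}\leq\sum_{b_1,\dots,b_r\geq0}q^{2(b_1+2b_2+\cdots+rb_r)}=\prod_{m=1}^r\frac1{1-q^{2m}}.\qedhere
\]
\end{proof}

We can now prove the main theorem, with the constant $K_q$ from \eqref{eq-K}.

\begin{theorem}\label{thm-main}
Every $f\in\Pol_k$ satisfies
\begin{equation}\label{eq-main}
\norm{f}\leq K_q\sum_{r=0}^kM_r(f)\,\norm{f}_2 .
\end{equation}
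In particular, if $0<R\neq1$ and $M_f(l,n)\leq R^{k+n-l}$ for all admissible $l,n$, then
\begin{equation}\label{eq-R}
\norm{f}\leq K_q\,\frac{1-R^{2k+2}}{1-R^2}\norm{f}_2 .
\end{equation}
If $O_F^+$ is non-Kac, then every $f\in\Pol_k$ satisfies
\begin{equation}\label{eq-general}
\norm{f}\leq K_q\,\frac{\norm{F}^{2k+2}-1}{\norm{F}^2-1}\norm{f}_2\leq\frac{K_q}{1-\norm{F}^{-2}}\norm{F}^{2k}\norm{f}_2 .
\end{equation}
\end{theorem}

\begin{proof}
Write $f=W(x)$ with $x\in H_k\otimes H_k$. By \eqref{eq-ca},
\[
\sum_\alpha c_\alpha c_\alpha^*=\sum_n\rho_np_n\leq q .
\]
By iteration, the row operator $L_m$ whose entries are all the products $c_{\alpha_1}\cdots c_{\alpha_m}$ satisfies $L_mL_m^*\leq q^m$; here $L_0=1$. Since $a_\alpha=w_\alpha c_{\alpha'}^*$, we have
\[
f_r=L_{k-r}\,(X_r\otimes1)\,L_r^*,
\]
where $X_r$ is the scalar matrix with entry $x_{\alpha_1\cdots\alpha_k}w_{\alpha_{k-r+1}}\cdots w_{\alpha_k}$ in row $(\alpha_1,\dots,\alpha_{k-r})$ and column $(\alpha_k',\dots,\alpha_{k-r+1}')$. Its Hilbert--Schmidt norm is at most $M_r(f)\norm{x}$, and $\norm{x}=\sqrt{d_k}\norm{f}_2$. Thus
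\[
\norm{f_r}\leq\sqrt{q^kd_k}\,M_r(f)\norm{f}_2\leq\frac{M_r(f)}{\sqrt{1-q^2}}\norm{f}_2 .
\]
By Lemma \ref{lem-Wick}, $f=\sum_rf_r\Gamma_r$, where $\Gamma_r=\sum_n\gamma_{r,n}p_n$ has norm at most $\prod_{m\geq1}(1-q^{2m})^{-1}$. This proves \eqref{eq-main}.

By \eqref{eq-dictionary}, the hypothesis of \eqref{eq-R} says that $M_r(f)\leq R^{2r}$ for $0\leq r\leq k$, so \eqref{eq-R} follows. By \eqref{eq-M}, this hypothesis always holds with $R=\norm{F}$, which gives \eqref{eq-general}.
\end{proof}

For unitary $F$ and $N\geq3$ we have $|w_\alpha|=1$, so \eqref{eq-main} also contains Vergnioux's inequality \cite{Ve07}, in the form $\norm{f}\leq K_q(k+1)\norm{f}_2$.

We turn to the consequences drawn in \cite{Yo22}. Call a monomial $u_{i_1j_1}\cdots u_{i_kj_k}$ {\it reduced} if $i_{s+1}\neq i_s'$ and $j_{s+1}\neq j_s'$ for all $s<k$. Equivalently, both $e_{i_1}\otimes\cdots\otimes e_{i_k}$ and $e_{j_1}\otimes\cdots\otimes e_{j_k}$ lie in $H_k$.

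\begin{corollary}[{cf.\ \cite[Corollary 3.3]{Yo22}}]\label{cor-analytic}
Let $R>0$, and let $f$ be a linear combination of reduced monomials of length $k$ in generators $u_{ij}$ with $|\mu_i\mu_j|\leq R^2$. Then
\begin{enumerate}
\item $\norm{f}\leq K_q(1-R^{-2})^{-1}R^{2k}\norm{f}_2$ if $R>1$,
\item $\norm{f}_2\leq\norm{f}\leq K_q(1-R^2)^{-1}\norm{f}_2$ if $R<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $f=W(x)$ for some $x\in H_k\otimes H_k$ supported on the given monomials. Hence $M_r(f)\leq R^{2r}$, and \eqref{eq-main} applies. The bound $\norm{f}_2\leq\norm{f}$ holds because $h$ is a state.
\end{proof}

For example, let $f$ be {\it analytic} of degree $k$, that is, a combination of monomials of length $k$ in the generators $u_{ij}$ with $|\mu_i|,|\mu_j|>1$. By \eqref{eq-F} and \eqref{eq-adjoint}, part (2) applies to $f^*$. So $\norm{f}$ and $\norm{f^*}_2$ are comparable, with constants depending only on $F$. For a single generator, such an estimate remains sharp when degrees are mixed.

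\begin{theorem}[{cf.\ \cite[Theorem 3.5]{Yo22}}]\label{thm-optimal}
Suppose that $i\neq i'$, $j\neq j'$ and $|\mu_i\mu_j|>1$. For every finitely supported sequence $b_k\geq0$,
\begin{equation}
\sum_k\frac{b_k|\mu_j|^k}{\sqrt{d_k}}\leq\Big\Vert\sum_kb_ku_{ij}^k\Big\Vert\leq\frac{K_q}{1-|\mu_i\mu_j|^{-1}}\sum_k\frac{b_k|\mu_j|^k}{\sqrt{d_k}} .
\end{equation}
\end{theorem}

\begin{proof}
Taking adjoints, we may replace $u_{ij}$ by $y=u_{ij}^*=\epsilon\mu_jv_{(i',j')}$. By \eqref{eq-unitary}, $y^k\in\Pol_k$ and $\Vert y^k\Vert_2=|\mu_j|^k/\sqrt{d_k}$. The upper bound follows from the triangle inequality and Corollary \ref{cor-analytic}(2) with $R^2=|\mu_i\mu_j|^{-1}$.

The vectors $\omega_n=y^n/\norm{y^n}_2$ are orthonormal, and $y\omega_n=|\mu_j|\sqrt{\rho_{n+1}}\,\omega_{n+1}$. Since $\rho_n\to q$, the unit vectors $m^{-1/2}(\omega_1+\cdots+\omega_m)$ are approximate eigenvectors of $y$ for the value $|\mu_j|\sqrt q$. This value is therefore in the spectrum of $y$, so
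\[
\Big\Vert\sum_kb_ky^k\Big\Vert\geq\sum_kb_k|\mu_j|^kq^{k/2}.
\]
It remains to use $q^kd_k\geq1$.
\end{proof}

In the non-Kac case, choose $i$ with $|\mu_i|=\norm{F}>1$; then $i\neq i'$. By \eqref{eq-unitary}, $g_k=\sqrt{d_k}\norm{F}^ku_{ii}^k$ is a unit vector in $\Pol_k$, and Theorem \ref{thm-optimal} gives
\begin{equation}\label{eq-lower}
\Big\Vert\sum_kb_kg_k\Big\Vert\geq\sum_kb_k\norm{F}^{2k},\qquad b_k\geq0 .
\end{equation}
In particular $\norm{g_k}\geq\norm{F}^{2k}$, so the growth rate in \eqref{eq-general} is optimal. This is \cite[Corollary 3.6]{Yo22}.

\section{Applications}\label{sec:app}

Let $O_F^+$ be non-Kac. For $\varphi:\n_0\to(0,\infty)$, the {\it central multiplier} $m_\varphi$ acts on $\Pol_k$ as the scalar $\varphi(k)$. The two results below recover those of \cite[Section 4.1]{Yo22}.

\begin{theorem}\label{thm-mult}
Put $B=\big(\sum_k\varphi(k)^2\norm{F}^{4k}\big)^{1/2}\in(0,\infty]$. Then
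\[
B\leq\norm{m_\varphi:L^2(O_F^+)\to C_r(O_F^+)}\leq\frac{K_q}{1-\norm{F}^{-2}}\,B .
\]
\end{theorem}

\begin{proof}
For the upper bound, apply \eqref{eq-general} to each homogeneous component and use the Cauchy--Schwarz inequality. For the lower bound, \eqref{eq-lower} gives $\Vert m_\varphi(\sum_kb_kg_k)\Vert\geq\sum_kb_k\varphi(k)\norm{F}^{2k}$. Take the supremum over finitely supported sequences $b_k\geq0$ with $\sum_kb_k^2=1$.
\end{proof}

The {\it heat semigroup} $(\Phi_t)_{t>0}$ \cite{FHLUZ17,BVY21} consists of the central multipliers with $\varphi(k)=e^{-t\kappa_k}$. Here $\kappa_k=U_k'(N_q)/U_k(N_q)$, and $U_k$ is the Chebyshev polynomial determined by $U_k(q+q^{-1})=q^{-k}(1-q^{2k+2})/(1-q^2)$ for all $0<q<1$.

\begin{corollary}
The map $\Phi_t$ is bounded from $L^2(O_F^+)$ to $C_r(O_F^+)$ exactly when $t>2\sqrt{N_q^2-4}\,\log\norm{F}$.
\end{corollary}

\begin{proof}
Logarithmic differentiation in $q$ gives $(1-q^{-2})\kappa_k=-k/q+O(1)$ as $k\to\infty$. Since $q^{-1}-q=\sqrt{N_q^2-4}$, this means $\kappa_k=k/\sqrt{N_q^2-4}+O(1)$. The series in Theorem \ref{thm-mult} is thus comparable, term by term, to the geometric series with ratio $\norm{F}^4\exp\big(-2t/\sqrt{N_q^2-4}\big)$.
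\end{proof}

\end{document}
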